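\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,mathtools,amssymb,natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Theorem}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Conj}[Lem]{Conjecture}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mun}{\widehat{\mu}_n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sfs}{S_{\mathrm{fs}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cut}{Cut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Smeariness and Focal Points -- Which Manifolds Have Slowly Converging Fr\'echet Means}
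\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  On a Riemannian manifold, the sample Fr\'echet mean can approach a unique population mean more slowly than $n^{-1/2}$. This is called smeariness. It was found on the circle, then on spheres and on spaces containing a large piece of a sphere. In this article we determine all complete manifolds on which it occurs: a manifold is free of smeariness if and only if it is simply connected and has no focal points. In that case the classical central limit theorem holds for every random variable of finite variance. In every other case there is a compactly supported density with a unique mean for which the rate is no better than $n^{-1/6}$. The main work concerns manifolds that have no cut locus at all, where we show that a single focal point forces geometrical smeariness. The smeary distribution is obtained from a variational problem, and the uniqueness of its mean comes from a rigidity property of the eikonal equation. In consequence, positive curvature on an open set need not produce smeariness, while in every dimension $m\ge 2$ it occurs on manifolds all of whose geodesics are shortest curves.
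\end{abstract}

\section{Introduction}

Inference for the Fr\'echet mean on a manifold rests on the central limit theorem (CLT) of \cite{BP03,BP05}. Its hypotheses concerning the cut locus have been weakened step by step, see \cite{BL17,EGHT21,HLW24,N26}. To obtain the rate $n^{-1/2}$, all of these results require that the Hessian of the Fr\'echet function at the mean be non-singular.

When this fails, the rate can be slower. \cite{HH15} discovered this \emph{smeariness} on the circle, where it is caused by the density at the antipode of the mean, and \cite{EH19} found the rate $n^{-1/6}$ on spheres. \cite{E19} showed that on spheres of dimension $m\ge5$ the same rate is possible for data which stay away from the antipode. He called the phenomenon \emph{geometrical smeariness} and, by modifying the sphere near the antipode, obtained it on a manifold diffeomorphic to $\RR^m$. \cite{TEH21} treated manifolds that contain a totally geodesic sphere of maximal curvature and conjectured that every compact space admits smeariness. More recently, \cite{P26} found sharp support radii for smeary local means on spheres, and \cite{N26} gave an example on a flat torus with different rates in different directions. On the other side are the Hadamard manifolds, i.e.\ the complete simply connected manifolds of non-positive curvature. There the mean is unique, cf.\ \cite{S03}, and the Hessian is never singular.

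A statistician knows the data space but not the distribution. The first question is therefore on which spaces smeariness has to be reckoned with at all. The results above leave this open for most manifolds, and they suggest several candidate criteria: the topology, the presence of a cut locus, the sign of the curvature. None of these is the right one. We show
\begin{itemize}
  \item in Theorem \ref{thm:main} that a complete Riemannian manifold admits no smeariness if and only if it is simply connected and has no focal points.
  \item in the same theorem that there is a gap: either the $n^{-1/2}$-CLT holds for all random variables of finite variance, or for some bounded random variable the rate is no better than $n^{-1/6}$.
  \item in Theorem \ref{thm:geo}, which is the core of the article, that on a manifold without any cut locus one focal point suffices for geometrical smeariness, with a smooth compactly supported density and a unique global mean.
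  \item in Theorem \ref{thm:three} that the regimes ``no loss against the Euclidean rate'', ``finite sample smeariness only'' and ``smeariness'' correspond to three classical classes of manifolds.
\end{itemize}

Let us indicate the difficulty. The established recipe, due to \cite{EH19}, starts from a distribution whose Fr\'echet function has a critical point with a negative Hessian direction, and adds mass at this point until the Hessian is singular. In general the result is not even a local minimum, because the cubic term does not vanish. What happens instead is that the mean jumps: there is a distribution with two separate means, but no smeary one. On spheres, symmetry removes the cubic term and the quartic term can be computed. Near a cut locus, an arbitrarily small mass has a large effect, so the problem becomes local. On a general manifold without cut locus none of these tools is available. We therefore do not write the distribution down. We minimize a penalized variance among all distributions whose mean is non-unique or degenerate, and prove that the minimizer has only one mean.

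Section \ref{sec:basics} contains the definitions and the classification. In Section \ref{sec:geo} we treat manifolds without cut locus and state a conjecture on the exact rate. Section \ref{sec:application} draws consequences and gives examples. The supporting lemmas and the remaining proofs are in the appendix.

\section{Smeariness and Focal Points}\label{sec:basics}

\subsection{Basic Notions}

Throughout, the data space $Q$ is a smooth, complete, connected Riemannian manifold of dimension $m$ with distance $d$. We write $B_r(p)$ for open balls and
\[
  u_q(x) = u_x(q) := \tfrac12 d(x,q)^2 \, .
\]
The cut locus $\cut(x)$ consists of the points at which the geodesics from $x$ cease to be shortest. It is a closed null set. Near every pair with $q\notin\cut(x)$, the function $u$ is smooth in both variables, and $\nabla u_q(x)=-\log_x q$. We say that $Q$ \emph{has no cut locus} if $\cut(x)=\emptyset$ for all $x$. This holds if and only if $Q$ is simply connected and has no conjugate points, and then every $\exp_x$ is a diffeomorphism.

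\begin{Def}[Fr\'echet mean]
  Let $\nu \ne 0$ be a finite measure on $Q$ with $\int u_p\,d\nu<\infty$ for some $p$, and let $|\nu|$ be its total mass. We write
  \[
    F_\nu(x):=\int u_x\,d\nu\, ,\qquad W(\nu):=\min_Q F_\nu\, ,\qquad E(\nu):=\{x: F_\nu(x)=W(\nu)\}\, .
  \]
  The function $F_\nu$ is the \emph{Fr\'echet function} and the points of $E(\nu)$ are the \emph{means} of $\nu$.
\end{Def}

Means are always global minimizers here. It is convenient not to normalize $\nu$, and we use the symbol $F_\sigma$ for signed measures as well. The set $E(\nu)$ is non-empty and compact. Since $u_p(x)\le 2u_p(q)+2u_x(q)$ for all $q$,
\begin{equation}\label{eq:bounded}
  |\nu|\,u_p(x)\le 4F_\nu(p)\qquad\text{for all } x\in E(\nu),\ p\in Q\, .
\end{equation}
The Fr\'echet function $F$ and the means of a random variable $X$ are those of its law. We denote by $F_n$ the Fr\'echet function of the empirical law of i.i.d.\ copies $X_1,\dots,X_n$, and by $\mun$ any measurable choice of a minimizer of $F_n$. If $X$ has the unique mean $\mu$, we put $\Var[X]=\EE[d(X,\mu)^2]$ and $\Var[\mun]=\EE[d(\mun,\mu)^2]$.

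\begin{Def}[Focal points]
  $Q$ has \emph{no focal points} if every Jacobi field $J\not\equiv0$ with $J(0)=0$ satisfies $\langle J'(t),J(t)\rangle>0$ for all $t>0$.
\end{Def}

Non-positive curvature excludes focal points, and absence of focal points excludes conjugate points, cf.\ \cite{OS76}. Neither implication can be reversed, as shown by \cite{G75}. If $Q$ has no cut locus and $J$ is a Jacobi field as above along a geodesic starting at $q$, then $\Hess u_q(J(1),J(1))=\langle J'(1),J(1)\rangle$. In this case, $Q$ has no focal points if and only if $\Hess u_q$ is positive definite everywhere for all $q$.

\subsection{Smeariness}

We use the definition of \cite{TEH21}, which presupposes no regularity of $F$.

\begin{Def}[Smeariness]
  Let $X$ have a unique mean and $0<\Var[X]<\infty$, and put
  \[
    \Sfs[X]:=\sup_{n\ge1}\frac{n\Var[\mun]}{\Var[X]}\, .
  \]
  We call $X$ \emph{smeary} if $\Sfs[X]=\infty$ and \emph{finite sample smeary} if $1<\Sfs[X]<\infty$. We say that $Q$ \emph{admits smeariness} if it carries a smeary random variable.
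\end{Def}

Slow convergence in one direction is enough for this, as in the notion of smeariness on a linear subspace in \cite{E19}. On $\mathbb{S}^1\times\RR$, for example, no more can be expected.

\begin{Theorem}[Classification]\label{thm:main}
  $Q$ admits no smeariness if and only if it is simply connected and has no focal points. More precisely:
  \begin{enumerate}[(i)]
    \item If $Q$ is simply connected and has no focal points, every $X$ with $\EE[d(X,p)^2]<\infty$ has a unique mean $\mu$, the sequence $n\Var[\mun]$ is bounded, and
    \[
      \sqrt n\,\log_\mu\mun\xrightarrow{\ d\ }\mathcal N\big(0,H^{-1}\Sigma H^{-1}\big)\, ,\qquad H=\Hess F(\mu)>0\, ,\quad \Sigma=\Cov[\log_\mu X]\, .
    \]
    \item Otherwise there are a random variable $X$ with a compactly supported density and a unique mean $\mu$, and a constant $c>0$, such that
    \begin{equation}\label{eq:slow}
      \limsup_{n\to\infty}\Prb\big(d(\mun,\mu)>c\,n^{-1/6}\big)\ge\tfrac12\, .
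    \end{equation}
  \end{enumerate}
\end{Theorem}

\begin{proof}
  Part (i) is proved in Appendix \ref{app:clt}. In the situation of (ii), either some point has a non-empty cut locus, or $Q$ has no cut locus and has a focal point. These cases are covered by Proposition \ref{prop:cut} and Theorem \ref{thm:geo}, respectively. Finally, \eqref{eq:slow} implies $\Sfs[X]=\infty$.
\end{proof}

Uniqueness in part (i) is the classical consequence of convexity, cf.\ \cite{D18}. What needs checking there is only that neither curvature bounds nor higher moments are required. The case of a cut point is also comparatively soft. It uses the fact that any mass on the cut locus pushes the mean away, which is behind the results of \cite{LB14} and \cite{LH25}.

\begin{Prop}\label{prop:cut}
  Let $q\in\cut(p)$ and let $\Omega$ be a bounded open set containing $p$ and $q$. There is a random variable with values in $\Omega$, with a density and with unique mean $p$, which satisfies \eqref{eq:slow} for some $c>0$.
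\end{Prop}

\begin{proof}
  See Appendix \ref{app:cut}.
\end{proof}

\section{Geometrical Smeariness without a Cut Locus}\label{sec:geo}

In this section $Q$ has no cut locus. Any smeariness is then geometrical in the sense of \cite{E19}. The deformed sphere of that article removes the cut locus of the mean only, and relies on an explicit computation on the remaining round part. Here nothing is known about the metric except that it has a focal point.

\begin{Theorem}\label{thm:geo}
  Assume that $Q$ has no cut locus and has a focal point. Then there is a random variable $X$ with a smooth, compactly supported density and a unique mean $\mu$, such that $\Hess F(\mu)$ is singular and $F(x)-F(\mu)\ge c_0\,d(x,\mu)^8$ near $\mu$ for some $c_0>0$. Its sample means satisfy
  \begin{equation}\label{eq:sixth}
    \lim_{c\downarrow0}\,\liminf_{n\to\infty}\,\Prb\big(d(\mun,\mu)>c\,n^{-1/6}\big)=1
  \end{equation}
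  and $d(\mun,\mu)=O_\Prb(n^{-1/14})$.
\end{Theorem}

We call a measure \emph{regular} if it has exactly one mean and the Hessian of its Fr\'echet function is positive definite there, and \emph{irregular} otherwise. By Lemma \ref{lem:open}, regularity is an open condition. We are looking for an irregular measure with only one mean.

Fix probability measures $g_1,g_2,\dots$ with smooth, compactly supported densities, such that every non-empty open set contains the support of one of them. A continuous function whose integrals against all $g_j$ vanish is then zero. For a sequence $s$ we write $\sigma_s=\sum_j s_jg_j$ and $F_s=F_{\sigma_s}$. Let $\cS$ be the space of real sequences with finitely many non-zero terms, with the Euclidean norm.

The following rigidity statement describes how a half-space of measures with unique means can touch a given measure.

\begin{Prop}\label{prop:rigid}
  Let $x\in E(\nu)$, and let $\Lambda$ be a linear functional on $\cS$ with the following property.
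  \begin{enumerate}
    \item[\textnormal{(S)}] For every finite dimensional subspace $V\subset\cS$ there is a constant $C$ such that $\nu+\sigma_s$ is a positive measure with a unique mean for all sufficiently small $s\in V$ with $\Lambda(s)+C|s|^2<0$.
  \end{enumerate}
  Then at least one of the following holds.
  \begin{enumerate}[(a)]
    \item $\Lambda(s)=\int\chi\,d\sigma_s$ for all $s \in \cS$, where $\chi$ is either a real multiple of $u_{x'}-u_x$ with $x'\in E(\nu)$, or of the form $\langle e,\log_x(\cdot)\rangle$ with $e\in T_xQ$.
    \item $E(\nu)=\{x\}$, and $F_\nu-W(\nu)\ge c_0\,d(\cdot,x)^8$ near $x$ for some $c_0>0$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  See Appendix \ref{app:rigid}.
\end{proof}

Alternative (a) describes a jump of the mean. The measures for which $x$ and $x'$ are tied lie in the hyperplane $\int(u_{x'}-u_x)\,d\sigma=0$, and the second form of $\chi$ is the limit $x'\to x$. We now set up a minimization problem whose solution cannot be of this type.

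\begin{proof}[Proof of Theorem \ref{thm:geo}]
  The proof has five steps.

  \medskip\noindent\emph{Step 1: Mixtures.}
  By Lemma \ref{lem:saddle} there are a point $p$, a unit vector $w\in T_pQ$ and a sum of three point masses whose Fr\'echet function has a critical point at $p$ with negative Hessian in the direction $w$. Choose numbers $\omega_j\ge j$ such that $F_{g_j}$ and its covariant derivatives up to order $j$ are bounded by $\omega_j/j$ on $B_j(p)$. On each set $\{a\ge0:\sum\omega_ja_j\le C\}$, the series $\sigma_a$ converges in total variation and the series $F_a$ converges in $C^\infty_{\rm loc}$, both uniformly in $a$.

  There is a strictly positive sequence $b$ with
  \[
    \textstyle\sum_j\omega_jb_j<\infty\, ,\qquad \nabla F_b(p)=0\, ,\qquad \Hess F_b(p)(w,w)<0\, .
  \]
  Indeed, the vectors $\nabla F_{g_j}(p)$ are dense in $T_pQ$, so finitely many of them contain $0$ in the interior of their convex hull. Approximate the three point masses by three of the $g_j$ and add $\eps\sum_j2^{-j}\omega_j^{-1}g_j$. The gradient at $p$ is now small and can be cancelled by a small non-negative combination of those finitely many $g_j$. The Hessian in the direction $w$ stays negative.

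  Choose $\pi_j>0$ with $\sum\pi_j=1$ and $\sum\pi_j|\log b_j|<\infty$. For strictly positive sequences $a$ define the penalty
  \[
    P(a):=\sum_j\big(\omega_ja_j-\pi_j\log a_j\big)\, .
  \]
  Its $j$-th term is at least $\omega_ja_j/2$, and $P(tb)<\infty$ for all $t>0$.

  \medskip\noindent\emph{Step 2: An irregular mixture.}
  Choose $T>0$ with $T\Hess F_b(p)(w,w)<-2$. Put $W_0=1+TF_b(p)$, and let $K$ be the closed ball about $p$ of radius $1+\sqrt{2(W_0+1)}$. Let $\nu_0$ be the image under $\exp_p$ of a smooth even probability density supported in a ball of radius at most one in $T_pQ$. Then $\nabla F_{\nu_0}(p)=0$. We take the radius so small that $F_{\nu_0}$ is close to $u_p$ in $C^2(K)$. Then $\nu_0$ is regular with mean $p$, we have $\Hess F_{\nu_0}(p)(w,w)\le2$, and
  \begin{equation}\label{eq:onlycrit}
    p\text{ is the only critical point of }F_{\nu_0}\text{ in }K\, .
  \end{equation}
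  Write $\nu_a=\nu_0+\sigma_a$. For every $t \ge 0$, the point $p$ is critical for the Fr\'echet function of $\nu_{tb}$. It is therefore an open condition on $t$ that $\nu_{tb}$ be regular with mean $p$. The condition holds at $t=0$ and fails at $t=T$. At the first parameter $t^*>0$ where it fails, $p$ is still a mean by continuity. Hence $\nu_{t^*b}$ is irregular, and $W(\nu_{t^*b})\le W_0$.

  \medskip\noindent\emph{Step 3: The variational problem.}
  For $0<\eta\le1/P(t^*b)$ we minimize
  \[
    J_\eta(a):=W(\nu_a)+\eta P(a)
  \]
  over all strictly positive $a$ such that $P(a)<\infty$ and $\nu_a$ is irregular. Note that $J_\eta(t^*b)\le W_0+1$. Along a minimizing sequence, $\sum\omega_ja_j$ is bounded and each $a_j$ is bounded away from zero. So a subsequence converges coordinatewise to a strictly positive sequence. By Step 1 and \eqref{eq:bounded}, $W$ converges. By Fatou's lemma, $P$ is lower semicontinuous. By Lemma \ref{lem:open}, the limit is irregular. Thus a minimizer $a$ exists. Every mean $y$ of $\nu_a$ satisfies $F_{\nu_0}(y)\le W(\nu_a)\le W_0+1$, so
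  \[
    E(\nu_a)\subset K\, .
  \]
  Pick $x\in E(\nu_a)$ and define
  \[
    \Lambda(s):=F_s(x)+\eta\sum_j\Big(\omega_j-\frac{\pi_j}{a_j}\Big)s_j\, ,\qquad s\in\cS\, .
  \]
  For small $s$ in a finite dimensional subspace, $a+s$ is strictly positive and $W(\nu_{a+s})\le W(\nu_a)+F_s(x)$. Hence $J_\eta(a+s)\le J_\eta(a)+\Lambda(s)+C|s|^2$. If $\Lambda(s)+C|s|^2<0$, minimality of $a$ forces $\nu_{a+s}$ to be regular. So (S) holds and Proposition \ref{prop:rigid} applies.

  \medskip\noindent\emph{Step 4: Alternative (a) fails for small $\eta$.}
  Suppose that it holds along a sequence $\eta\to0$, on which all objects now depend. The function $\psi:=u_x-\chi$ satisfies $\int\psi\,dg_j=\eta(\pi_j/a_j-\omega_j)$. In consequence,
  \begin{equation}\label{eq:psi}
    \int\psi\,dg_j\ge-\eta\,\omega_j\quad\text{for all }j\, ,\qquad\qquad\int\psi\,d\sigma_a\le\eta\, .
  \end{equation}
  We claim that there are means $y\in E(\nu_a)$ with
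  \begin{equation}\label{eq:psilower}
    \psi\ge\tfrac12u_y-o(1)\qquad\text{uniformly on }Q\, .
  \end{equation}
  If $\psi$ is a convex combination of $u_x$ and $u_{x'}$, this is clear. Otherwise we can write $\psi=u_y-\kappa\varphi$ with $\kappa\ge0$, where $y$ is a mean and
  \[
    \varphi=\frac{u_{y'}-u_y}{d(y,y')}\ \text{ with a mean } y'\ne y\, ,\qquad\text{or}\qquad\varphi=\langle v,\log_y(\cdot)\rangle\ \text{ with }|v|=1\, .
  \]
  In the first case, let $v$ be the unit vector at $y$ pointing away from $y'$. In both cases
  \[
    \varphi\le d(\cdot,y)+\operatorname{diam}K\, ,\qquad\quad\varphi(\exp_yrv)\ge r\quad\text{for }r\ge0\, ,
  \]
  because every geodesic is shortest. Since $u$ is smooth on $Q\times Q$ and $y,y'\in K$, the functions $\varphi$ are uniformly Lipschitz on each compact set.

  Assume that $\kappa\ge2r$ along a subsequence, for some fixed $r>0$. We may assume that $\exp_y(rv)$ converges. On a fixed neighborhood of the limit we then eventually have $\varphi\ge3r/4$ and $u_y\le r^2$, so $\psi\le-r^2/2$. For a fixed $g_j$ supported in this neighborhood, this contradicts \eqref{eq:psi} as $\eta\to0$. Hence $\kappa\to0$, and $\psi\ge\frac12u_y-\kappa^2-\kappa\operatorname{diam}K$ proves \eqref{eq:psilower}.

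  From \eqref{eq:psi} and \eqref{eq:psilower} we get $|\nu_a|^{-1}\int u_y\,d\sigma_a\to0$. Along a subsequence, $y\to\bar y\in K$ and
  \[
    \nu_a/|\nu_a|\longrightarrow\lambda\nu_0+(1-\lambda)\delta_{\bar y}\, ,\qquad\lambda\in[0,1]\, ,
  \]
  weakly and with bounded second moments. By Lemma \ref{lem:open}, $\bar y$ is a mean of the limit, so $\lambda\nabla F_{\nu_0}(\bar y)=0$. By \eqref{eq:onlycrit}, $\lambda=0$ or $\bar y=p$. In both cases the limit is regular. Then $\nu_a$ is regular for small $\eta$, a contradiction.

  \medskip\noindent\emph{Step 5: Compact support and rates.}
  Fix $\eta$ such that (b) holds. Then $\nu_a$ has a single mean $\mu$, at which $F_{\nu_a}$ grows at least like $d(\cdot,\mu)^8$. As $\nu_a$ is irregular, the Hessian at $\mu$ is singular.

  The $8$-jets of the $F_{g_j}$ at $\mu$ span a finite dimensional space, which is already spanned by those with $j\le M_0$, say. The jet of $\sum_{j>M}a_jF_{g_j}$ lies in this space and tends to zero. So it is the jet of $\sum_{j\le M_0}\eps_j^MF_{g_j}$ with coefficients $\eps_j^M\to0$ as $M\to\infty$. For large $M$,
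  \[
    \nu^M:=\nu_0+\sum_{j\le M}a_jg_j+\sum_{j\le M_0}\eps_j^Mg_j
  \]
  is a positive measure with a smooth, compactly supported density. The difference $F_{\nu^M}-F_{\nu_a}$ has vanishing $8$-jet at $\mu$ and tends to zero in $C^\infty_{\rm loc}$. On a fixed ball about $\mu$ it is therefore bounded by $o(1)\,d(\cdot,\mu)^9$, and the means of $\nu^M$ lie in this ball for large $M$. Hence $\nu^M$ has the unique mean $\mu$, the same singular Hessian, and growth of the same order. Let $X$ have the law $\nu^M/|\nu^M|$.

  Lemma \ref{lem:lower} gives \eqref{eq:sixth}. By \eqref{eq:bounded}, all sample means lie in a fixed closed ball $B$ about $\mu$. After decreasing $c_0$, the growth bound holds on $B$, and
  \[
    c_0\,d(\mun,\mu)^8\le F(\mun)-F(\mu)\le d(\mun,\mu)\,\sup_B|\nabla(F_n-F)|\, .
  \]
  The supremum is $O_\Prb(n^{-1/2})$ by the Sobolev inequality, as $u$ is smooth and $X$ is bounded. This gives the upper bound.
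\end{proof}

That non-uniqueness must be accompanied by smeariness is not a formal fact about M-estimators. The extrinsic mean on a sphere is non-unique when the Euclidean mean is zero, and in all other cases it converges at the rate $n^{-1/2}$. The proof of Proposition \ref{prop:rigid} uses a specific property of the squared geodesic distance.

Our argument confines the rate between $n^{-1/6}$ and $n^{-1/14}$ but does not determine it.

\begin{Conj}
  In Theorem \ref{thm:geo} the exponent $8$ can be replaced by $4$, so that the rate is exactly $n^{-1/6}$.
\end{Conj}

\section{Consequences for Applications}\label{sec:application}

\subsection{Finite Sample Smeariness}

The quantity $\Sfs[X]$ is the largest factor by which the Euclidean formula $\Var[X]/n$ underestimates the variance of the sample mean. Its possible values divide the manifolds into three classes. The first statement below is well known, and the effect of positive curvature used in the second was computed by \cite{Pe19}.

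\begin{Theorem}\label{thm:three}
  Exactly one of the following holds.
  \begin{enumerate}[(i)]
    \item $Q$ is a Hadamard manifold, and $\Sfs[X]=1$ for all $X$.
    \item $Q$ is simply connected without focal points and has a positive sectional curvature somewhere. Then $\Sfs[X]<\infty$ for all $X$, and $\Sfs[X]>1$ for some $X$.
    \item $Q$ is not simply connected or has a focal point, and $\Sfs[X]=\infty$ for some $X$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  On a Hadamard manifold $\Hess u_q\ge\mathrm{Id}$, so \eqref{eq:hbound} below holds with $h\equiv1$. This gives $n\Var[\mun]\le\Var[X]$, with equality for $n=1$.

  In view of Theorem \ref{thm:main}, it remains to find $X$ with $\Sfs[X]>1$ in case (ii). Let $e_1,e_2\in T_pQ$ be orthonormal and span a plane of curvature $k>0$. Let $X$ be uniform on the four points $\exp_p(\pm re_i)$. Its Fr\'echet function is strictly convex and critical at $p$, so $p$ is the mean. The standard expansion of the Hessian of the squared distance gives $\langle He_i,e_i\rangle=1-kr^2/6+O(r^3)<1$ for small $r$. Thus $|H^{-1}e_i|\ge\langle H^{-1}e_i,e_i\rangle\ge\langle He_i,e_i\rangle^{-1}>1$. By the CLT and Fatou's lemma,
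  \[
    \liminf_{n\to\infty}n\Var[\mun]\ge\tfrac{r^2}{2}\big(|H^{-1}e_1|^2+|H^{-1}e_2|^2\big)>r^2=\Var[X]\, .\qedhere
  \]
\end{proof}

\subsection{Examples}

Smeariness is often attributed to positive curvature or to the cut locus. The manifolds of \cite{G75} show that the first is not sufficient and the second is not necessary.

\begin{Cor}$ $
  \begin{enumerate}[(i)]
    \item There are complete manifolds with positive sectional curvatures on an open set on which the standard CLT holds for every random variable of finite variance.
    \item For every $m\ge2$ there is a complete metric on $\RR^m$ for which any two points are joined by exactly one geodesic and which admits geometrical smeariness with compactly supported data.
  \end{enumerate}
\end{Cor}

\begin{proof}
  \cite{G75} constructs manifolds without focal points whose curvature takes both signs, and closed surfaces with focal points but without conjugate points. For (i), apply Theorem \ref{thm:main} to the universal cover of one of the former. For (ii), apply Theorem \ref{thm:geo} to the product of $\RR^{m-2}$ with the universal cover of one of the latter.
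\end{proof}

In several familiar classes, the criterion leaves only the obvious spaces.

\begin{Cor}
  The following manifolds admit smeariness.
  \begin{enumerate}[(i)]
    \item Every complete manifold of non-negative Ricci curvature other than Euclidean space.
    \item $\RR^m$ with any non-flat metric that is Euclidean outside a compact set.
    \item Every compact manifold of positive dimension.
  \end{enumerate}
\end{Cor}

\begin{proof}
  If $Q$ admits no smeariness, it has no cut locus and every geodesic is a line. This excludes (iii). In case (i), repeated use of the splitting theorem of \cite{CG71} shows that $Q$ is Euclidean. In case (ii), a metric without conjugate points is flat, by \cite{GG85} for $m=2$ and by \cite{C91} in general.
\end{proof}

Part (iii), which needs only Proposition \ref{prop:cut}, is the conjecture of \cite{TEH21} for manifolds. Part (ii) shows that the large spherical piece in the example of \cite{E19} can be replaced by an arbitrarily slight non-flat deformation of Euclidean space, in any dimension $m\ge2$.

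\appendix

\section{Proofs of the Auxiliary Results}

\subsection{Lower Bounds for Sample Means}

In this subsection $Q$ is arbitrary.

\begin{Lem}\label{lem:lower}
  Let $X$ have a compactly supported density and a unique mean $\mu$. Let $Z\sim\mathcal N(0,\Cov[\log_\mu X])$ and $0<\theta<1$. Suppose that along some sequence of sample sizes $n$ there are positive numbers $r_n\to0$ and unit vectors $v_n\to v$ in $T_\mu Q$ with
  \begin{equation}\label{eq:flat}
    F(\exp_\mu r_nv_n)-F(\mu)\le\theta\,r_n\,n^{-1/2}\, .
  \end{equation}
  Then, along this sequence,
  \[
    \liminf\Prb\big(d(\mun,\mu)>\theta r_n\big)\ge\Prb\big(\langle Z,v\rangle>\theta+\theta|Z|\big)\, .
  \]
  If \eqref{eq:flat} also holds for $-v_n$, one may replace $\langle Z,v\rangle$ by its absolute value. In particular, \eqref{eq:sixth} holds whenever $F$ is smooth near $\mu$ and $\Hess F(\mu)$ is singular.
\end{Lem}

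\begin{proof}
  Almost surely $X\notin\cut(\mu)$, so $u_X$ is differentiable at $\mu$. It is also Lipschitz near $\mu$ with a deterministic constant. Hence $\EE[\log_\mu X]=-\nabla F(\mu)=0$ and $Z_n:=n^{-1/2}\sum_i\log_\mu X_i$ converges in law to $Z$. For criterion functions with these two properties, \citet[Lemma 19.31]{vdV98} gives
  \[
    \sup_{|z|\le1}\Big|\frac{\sqrt n}{r_n}\Big[(F_n-F)(\exp_\mu r_nz)-(F_n-F)(\mu)\Big]+\langle Z_n,z\rangle\Big|=o_\Prb(1)\, .
  \]
  Put $\Delta_n(z)=\sqrt n\,r_n^{-1}\big(F_n(\exp_\mu r_nz)-F_n(\mu)\big)$. By \eqref{eq:flat} and $F\ge F(\mu)$,
  \[
    \Delta_n(v_n)\le\theta-\langle Z_n,v_n\rangle+o_\Prb(1)\, ,\qquad\inf_{|z|\le\theta}\Delta_n(z)\ge-\theta|Z_n|+o_\Prb(1)\, .
  \]
  If $\Delta_n(v_n)$ is smaller than this infimum, no sample mean lies within distance $\theta r_n$ of $\mu$. The portmanteau theorem gives the first claim, and using both $v_n$ and $-v_n$ gives the second.

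  Now let $F$ be smooth near $\mu$ and let $v$ be a unit vector in the kernel of the Hessian. As $\mu$ is a minimum, the third derivative in the direction $v$ vanishes too, so $F(\exp_\mu tv)-F(\mu)\le Ct^4$ for small $|t|$. Thus \eqref{eq:flat} holds for $\pm v$ and all large $n$ with $r_n=(\theta/C)^{1/3}n^{-1/6}$. The covariance of $Z$ is non-singular because $X$ has a density. Letting $\theta\to0$ yields \eqref{eq:sixth}.
\end{proof}

\subsection{Derivatives of the Squared Distance}

In this subsection $Q$ has no cut locus. Every $u_y$ solves the eikonal equation
\begin{equation}\label{eq:eikonal}
  |\nabla\phi|^2=2\phi\, .
\end{equation}
Let $\gamma$ be a smooth curve with $\gamma(0)=x$ and $\dot\gamma(0)=w\ne0$. We denote by $U=u_x,U',U'',\dots$ the derivatives of $t\mapsto u_{\gamma(t)}$ at $t=0$. These are smooth functions on $Q$. Here $U'=-\langle w,\log_x(\cdot)\rangle$ has no critical points and vanishes at $x$, while $U''(x)=|w|^2$. In particular, $U'$ and $U''$ are linearly independent. Put $\cD\phi:=\langle\nabla U,\nabla\phi\rangle-\phi$, which is $r\partial_r\phi-\phi$ in polar coordinates about $x$. Differentiating \eqref{eq:eikonal} four times in $t$ gives
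\begin{equation}\label{eq:jets}
\begin{aligned}
  \cD U'&=0\, , & \cD U'''&=-3\langle\nabla U',\nabla U''\rangle\, ,\\
  \cD U''&=-|\nabla U'|^2\, , &\qquad \cD U''''&=-4\langle\nabla U',\nabla U'''\rangle-3|\nabla U''|^2\, .
\end{aligned}
\end{equation}

For $v\in T_xQ$ let $H_v$ be the Hessian of $u_{\exp_xv}$ at $x$. As an endomorphism, it satisfies $H_vv=v$.

\begin{Lem}\label{lem:hess}
  For $v,w\ne0$, the function $r\mapsto H_{rv}(w,w)/r$ is strictly decreasing on $(0,\infty)$. Moreover $\|H_v\|\le C(1+|v|)$, with $C$ locally bounded in $x$.
\end{Lem}

\begin{proof}
  If $\gamma$ is a geodesic, then $U''(\exp_xv)=H_v(w,w)$, and $\partial_r(U''/r)=\cD U''/r^2<0$ by \eqref{eq:jets}. This is the first claim. For $|e|=1$ and $r\ge1$ it gives $H_{re}\le rH_e$. Since every geodesic is shortest, $x$ is a mean of $\delta_{\exp_x(re)}+r\delta_{\exp_x(-e)}$, so $H_{re}\ge-rH_{-e}$. For $|v|\le1$ the bound follows from continuity.
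\end{proof}

\begin{Lem}\label{lem:open}
  Every $F_\nu$ is of class $C^2$, and its derivatives may be taken under the integral. Let $\nu_k\to\nu\ne0$ weakly, with $\sup_kF_{\nu_k}(p)<\infty$ for some $p$. Then means of the $\nu_k$ form a bounded set and accumulate only at means of $\nu$. If $\nu$ is regular, so is $\nu_k$ for large $k$.
\end{Lem}

\begin{proof}
  By Lemma \ref{lem:hess}, the function $u_q-u_q(p)$ and its first two derivatives are $O(1+d(p,q))$, uniformly on compact sets. They are continuous in $q$. This gives the first statement. By uniform integrability it also gives $F_{\nu_k}-F_{\nu_k}(p)\to F_\nu-F_\nu(p)$ in $C^2_{\rm loc}$. Together with \eqref{eq:bounded}, this proves the claim on the means. If $\nu$ is regular, then for large $k$ all means of $\nu_k$ lie in a small convex ball on which $\Hess F_{\nu_k}>0$.
\end{proof}

\begin{Lem}\label{lem:saddle}
  If $Q$ has a focal point, there are $p\in Q$, a unit vector $w \in T_pQ$ and $v_1,v_2,v_3\in T_pQ$ with $\sum_iv_i=0$ and $\sum_iH_{v_i}(w,w)<0$.
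\end{Lem}

\begin{proof}
  There are $p$, $v\ne0$ and a unit vector $w$ with $H_v(w,w)\le0$. By Lemma \ref{lem:hess}, $H_{rv}(w,w)\to-\infty$ as $r\to\infty$. Fix $v_1$ with $H_{v_1}(w,w)<-3$, and put $v_2=Rw-v_1/2$ and $v_3=-Rw-v_1/2$. For $i=2,3$, the component $w^\perp$ of $w$ orthogonal to $v_i$ has length at most $|v_1|/(2R)$. Using $H_{v_i}v_i=v_i$ and Lemma \ref{lem:hess}, we obtain
  \[
    H_{v_i}(w,w)\le1+\|H_{v_i}\|\,|w^\perp|^2\le1+O(1/R)\, .
  \]
  The claim follows for large $R$.
\end{proof}

\begin{Lem}\label{lem:eikonal}
  If a smooth solution $\phi:Q\to\RR$ of \eqref{eq:eikonal} has an isolated zero $y$, then $\phi=u_y$.
\end{Lem}

\begin{proof}
  We have $\phi\ge0$, and $\sqrt{2\phi+\eps}$ is $1$-Lipschitz for each $\eps>0$. Hence $\phi\le u_y$. Along the flow line of $-\nabla\phi$ starting at $q$, the value of $\phi$ is $e^{-2t}\phi(q)$ and the speed is $e^{-t}\sqrt{2\phi(q)}$. So the flow exists for all $t\ge0$ and converges locally uniformly to a continuous retraction $\rho$ of $Q$ onto $\{\phi=0\}$, with $d(q,\rho(q))\le\sqrt{2\phi(q)}$. The zero set is therefore connected, so it equals $\{y\}$. Thus $u_y\le\phi$.
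\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}\label{app:rigid}

Write $F$, $W$ and $E$ for $F_\nu$, $W(\nu)$ and $E(\nu)$. We assume that both (a) and (b) fail and derive a contradiction. In particular $\Lambda\ne0$.

\medskip\noindent\emph{Step 1: Interpolation between near-minimizers.}
This step is in the spirit of the Bunt--Motzkin theorem that unique nearest points force convexity. Let $V\subset\ker\Lambda$ be finite dimensional. We claim that there is a constant $C$ with the following property. For all small $\eps>0$, all $x'$ with $F(x')\le W+\eps^2$ and all $t\in[0,1]$, there is a point $y$ with $F(y)\le W+C\eps$ and
\begin{equation}\label{eq:interp}
  \big|F_s(y)-(1-t)F_s(x)-tF_s(x')\big|\le C\eps|s|\qquad\text{for all }s\in V\, .
\end{equation}
Fix $s_0$ with $\Lambda(s_0)=-1$. By (S) there is a constant $C_1$ such that, for small $\eps$, the measure $\nu^s:=\nu+C_1\eps^2\sigma_{s_0}+\sigma_s$ has a unique mean $y(s)$ for all $s\in V$ with $|s|\le\eps$. These means and the points $x'$ lie in a fixed compact set. Consider
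\[
  G(s):=W(\nu^s)-(1-t)F_{\nu^s}(x)-tF_{\nu^s}(x')\, .
\]
We have $G\le0$, and $G(0)\ge-C_2\eps^2$ with a constant $C_2>0$. So $G(s)-2C_2|s|^2$ attains its maximum over $\{|s|\le\eps\}$ at an interior point $s^*$. A minimum over a compact set of a continuous family of affine functions is differentiable wherever the minimizer is unique. Hence $G$ is differentiable at $s^*$, with derivative
\[
  s\mapsto F_s(y)-(1-t)F_s(x)-tF_s(x')\, ,\qquad y=y(s^*)\, .
\]
The norm of this derivative is $4C_2|s^*|\le4C_2\eps$, which proves \eqref{eq:interp}. The bound on $F(y)$ holds because $|F_{\nu^{s^*}}-F|=O(\eps)$ on the compact set.

\medskip\noindent\emph{Step 2: A chart and a sequence of near-minimizers.}
If a non-zero linear functional vanishes on $\ker\Lambda$, then $\Lambda$ is a multiple of it. Since (a) fails, this has two consequences. For each $x'\in E\setminus\{x\}$ there is $s\in\ker\Lambda$ with $F_s(x')\ne F_s(x)$. And the gradients $\nabla F_s(x)$, $s\in\ker\Lambda$, span $T_xQ$. So there are $s^1,\dots,s^m\in\ker\Lambda$ such that
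\[
  L:=\big(F_{s^i}-F_{s^i}(x)\big)_{i=1}^m
\]
is a chart centered at $x$. As $E$ is compact, there is a finite dimensional $V_0\subset\ker\Lambda$ containing the $s^i$ such that
\begin{equation}\label{eq:separate}
  y\in E\ \text{ and }\ F_s(y)=F_s(x)\text{ for all }s\in V_0\qquad\Longrightarrow\qquad y=x\, .
\end{equation}

There are points $x_k\ne x$ with $x_k\to x$ and $F(x_k)-W=o\big(d(x_k,x)^8\big)$. If $E=\{x\}$, this is the failure of (b). Otherwise take $x'\in E\setminus\{x\}$ and let $\eps\to0$ in Step 1. For each $t$ we obtain $y_t\in E$ with $F_s(y_t)=(1-t)F_s(x)+tF_s(x')$ for all $s\in V_0$. By \eqref{eq:separate}, $y_t\ne x$ for $t>0$, and $y_t\to x$ as $t\to0$. So we can take $x_k=y_{1/k}$.

\medskip\noindent\emph{Step 3: Three derivatives are proportional.}
Write $L(x_k)=r_kw_k$ with $r_k>0$ and unit vectors $w_k\in\RR^m$, and assume $w_k\to w$. Choose $\eps_k>0$ with $\eps_k=o(r_k^4)$ and $F(x_k)\le W+\eps_k^2$. Fix $s\in\ker\Lambda$ and $t\in(0,1)$. Apply Step 1 with $V=V_0+\RR s$, $x'=x_k$ and $\eps=\eps_k$. The resulting points $y_k$ accumulate only in $E$, so they converge to $x$ by \eqref{eq:interp} and \eqref{eq:separate}. Again by \eqref{eq:interp}, $L(y_k)=tr_kw_k+o(r_k^4)$. The smooth function $f=F_s\circ L^{-1}$ therefore satisfies
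\[
  o(r_k^4)=f(tr_kw_k)-(1-t)f(0)-tf(r_kw_k)=\sum_{j=2}^4(t^j-t)\,\frac{r_k^j}{j!}\,D^jf(0)[w_k,\dots,w_k]+O(r_k^5)\, .
\]
Use this for three distinct values of $t$. The matrix $(t_i^j-t_i)$ is invertible, since a non-zero polynomial of degree at most four cannot vanish at $0,1,t_1,t_2,t_3$. Hence $D^jf(0)[w,\dots,w]=0$ for $j=2,3,4$.

Let $U,U',\dots$ belong to the curve $\gamma(t)=L^{-1}(tw)$. We have shown that the integrals of $U''$, $U'''$ and $U''''$ against $\sigma_s$ vanish for all $s\in\ker\Lambda$. Since $U''\ne0$, it follows that
\begin{equation}\label{eq:Lambda}
  \Lambda\ \text{ is a multiple of }\ s\mapsto\int U''\,d\sigma_s\, ,
\end{equation}
and that $U'''=\alpha_3U''$ and $U''''=\alpha_4U''$ on $Q$ for some constants $\alpha_3,\alpha_4$. Moreover $x$ is a minimum of $F$ and $F(x_k)-W=o(r_k^2)$. So the first two derivatives of $F\circ\gamma$ vanish at zero, that is,
\begin{equation}\label{eq:zeromean}
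  \int U'\,d\nu=\int U''\,d\nu=0\, .
\end{equation}

\medskip\noindent\emph{Step 4: A conic of means.}
Put $A=|\nabla U'|^2>0$. Inserting the two proportionalities into \eqref{eq:jets} gives
\[
  \langle\nabla U',\nabla U''\rangle=\beta_1A\, ,\qquad|\nabla U''|^2=\beta_2A\, ,
\]
with the constants $\beta_1=\alpha_3/3$ and $\beta_2=(\alpha_4-4\alpha_3\beta_1)/3$. By the Cauchy--Schwarz inequality, $\beta_2\ge\beta_1^2$. For the functions $\phi_{\xi,\zeta}:=U+\xi U'+\zeta U''$ we now compute from \eqref{eq:jets}
\[
  |\nabla\phi_{\xi,\zeta}|^2-2\phi_{\xi,\zeta}=A\,\big(\xi^2+2\beta_1\xi\zeta+\beta_2\zeta^2-2\zeta\big)\, .
\]
So $\phi_{\xi,\zeta}$ solves the eikonal equation on all of $Q$ whenever $(\xi,\zeta)$ lies on the conic
\[
  \Gamma:=\big\{(\xi+\beta_1\zeta)^2+(\beta_2-\beta_1^2)\zeta^2=2\zeta\big\}\, .
\]
This is an ellipse or a parabola, so it is connected.

Let $\Gamma_0$ be the set of $(\xi,\zeta)\in\Gamma$ such that $\phi_{\xi,\zeta}=u_y$ for some $y \in Q$. Such a $y$ is a mean, because $F(y)=\int\phi_{\xi,\zeta}\,d\nu=W$ by \eqref{eq:zeromean}. The set $\Gamma_0$ contains the origin. It is compact, since $E$ is compact and $U',U''$ are linearly independent. It is also open in $\Gamma$. Indeed, a solution of \eqref{eq:eikonal} which is $C^2$-close to $u_y$ near $y$ has a non-degenerate local minimum nearby. By \eqref{eq:eikonal} this minimum is an isolated zero, and Lemma \ref{lem:eikonal} applies.

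Hence $\Gamma=\Gamma_0$. So $\Gamma$ is an ellipse, $\beta_2>0$, and $(0,2/\beta_2)\in\Gamma_0$. This means that
\[
  U''=\tfrac12\beta_2\,(u_{x'}-u_x)\qquad\text{for some }x'\in E\, .
\]
By \eqref{eq:Lambda}, alternative (a) holds after all. This is the desired contradiction.\qed

\subsection{Proof of Theorem \ref{thm:main} (i)}\label{app:clt}

Here $Q$ has no cut locus and all $u_q$ have positive definite Hessian. By Lemma \ref{lem:open}, $F$ is $C^2$ with positive definite Hessian, so the mean $\mu$ is unique. The vectors $Y_i=\log_\mu X_i$ are centered and $\EE|Y_i|^2=\Var[X]$.

For $q\in Q$ put $d_0=d(\mu,q)$. Let $h(q)$ be the minimum of $1/4$ and of the eigenvalues of $\Hess u_q$ on the closed ball of radius $8d_0$ about $\mu$. The function $h$ is continuous and positive. Let $\ell(r)$ be the value of $u_q$ at time $r$ along a unit speed geodesic from $\mu$. Then
\[
  \ell'(r)-\ell'(0)\ge h(q)\,r\qquad\text{for all }r\ge0\, .
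\]
For $r\le8d_0$ this is the definition of $h$. For $r>8d_0$, convexity gives $\ell'(r)\ge(\ell(r)-\ell(0))/r\ge r/2-d_0$, while $\ell'(0)\le d_0$, and $r/2-2d_0\ge r/4$. Now average over $q=X_1,\dots,X_n$ along the geodesic from $\mu$ to $\mun$, at whose endpoint the gradient of $F_n$ vanishes. With $\bar h_n=\frac1n\sum_ih(X_i)$ and $\bar Y_n=\frac1n\sum_iY_i$ we get
\begin{equation}\label{eq:hbound}
  \bar h_n\,d(\mun,\mu)\le|\bar Y_n|\, .
\end{equation}
Let $h_0=\EE[h(X)]/2$. On the event $\{\bar h_n\ge h_0\}$ we use \eqref{eq:hbound}. On its complement we use $d(\mun,\mu)^2\le\frac4n\sum_i|Y_i|^2$, which is \eqref{eq:bounded}. By symmetry and independence,
\[
  \Var[\mun]\le\frac{\Var[X]}{nh_0^2}+4\Var[X]\;\Prb\Big(\frac1n\sum_{i=2}^nh(X_i)<h_0\Big)=O(1/n)\, ,
\]
where the last step is Chebyshev's inequality.

In particular $\mun$ is consistent. The loss $u_X$ is differentiable at $\mu$, and it is Lipschitz on $B_1(\mu)$ with the square integrable constant $d(\mu,X)+1$. Its expectation $F$ has a second order expansion at $\mu$ with non-singular Hessian. These are the hypotheses of the CLT for M-estimators in \citet[Theorem 5.23]{vdV98}, which gives the asserted limit in normal coordinates.\qed

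\subsection{Proof of Proposition \ref{prop:cut}}\label{app:cut}

Call a measure \emph{admissible} if it has a smooth density with compact support in $\Omega\setminus\cut(p)$ and $\int\log_p\,d\nu=0$. Its Fr\'echet function is then smooth near $p$ and critical at $p$. Call it \emph{stable} if, in addition, $p$ is its only mean and the Hessian at $p$ is positive definite. If $\nu$ is stable and $\sigma$ is admissible, the set of $t\ge0$ for which $\nu+t\sigma$ is stable is relatively open. If moreover $p$ is a mean of $\nu+\sigma$, this set contains $[0,1)$, because $\nu+t\sigma=(1-t)\nu+t(\nu+\sigma)$.

We first show that for stable $\nu$ there are admissible $\sigma$ of arbitrarily small mass such that $p$ is a mean of $\nu+\sigma$ but $\nu+\sigma$ is not stable. Write $q=\exp_pv$ with $|v|=d(p,q)$, and fix a small $\eps>0$ with $q'=\exp_p(-\eps v)\in\Omega$ and $\eps|v|$ less than the injectivity radius at $p$. By \citet[Proposition 2.5]{CMS01}, $q\in\cut(p)$ implies
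\[
  \inf_{0<|z|<1}\frac{u_q(\exp_pz)+u_q(\exp_p(-z))-2u_q(p)}{|z|^2}=-\infty\, .
\]
As $F_\nu$ and $u_{q'}$ are smooth near $p$, the point $p$ is not a mean of $\nu+\tau(\delta_q+\eps^{-1}\delta_{q'})$ for any $\tau>0$. This remains true if we replace the two point masses by the images under $\exp_p$ of narrow smooth probability densities with centers of mass $\lambda v$ and $-\lambda\eps v$, where $\lambda<1$ is close to one. The added measure $\sigma'$ is then admissible. Take $\sigma=t\sigma'$ with the first $t$ for which $\nu+t\sigma'$ is not stable.

If $p$ is the only mean of such a measure $\nu+\sigma$, its Hessian is singular, and Lemma \ref{lem:lower} finishes the proof. So we may assume that there is always a second mean. It is as close to $p$ as we wish when $|\sigma|$ is small.

Start with a stable probability measure $\nu_1$, for instance the image of a narrow even density on $T_pQ$, and with $\tau_1=1$. Given a stable $\nu_k$ and $\tau_k>0$, proceed as follows.
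\begin{enumerate}[(1)]
  \item Choose $\sigma_k$ as above, with $|\sigma_k|\le\tau_k/2$, such that $\nu_k+\sigma_k$ has a second mean $x_k$ at distance $r_k\le1/k$ from $p$.
  \item Choose an integer $n_k\ge k$ with $n_k^{-1/6}\le r_k/k$.
  \item Choose $t<1$ so close to one that the stable measure $\nu_{k+1}=\nu_k+t\sigma_k$ satisfies
  \[
    F_{\nu_{k+1}}(x_k)-F_{\nu_{k+1}}(p)<\frac{r_k}{k\sqrt{n_k}}\, .
  \]
  \item Choose $\tau_{k+1}\le\tau_k/2$ so small that, after adding any measure on $\Omega$ of mass at most $\tau_{k+1}$, this inequality still holds and all means lie in $B_{1/k}(p)$.
\end{enumerate}
The measures $\nu_k$ increase to a finite measure $\nu$ on $\Omega$ with a density, and $|\nu-\nu_{k+1}|\le\tau_{k+1}$. By (4), $p$ is the only mean of $\nu$. Let $X$ have the law $\nu/|\nu|$, and pass to a subsequence along which $r_k^{-1}\log_px_k$ converges to some $v$. Since $|\nu|\ge1$, hypothesis \eqref{eq:flat} holds at the sample sizes $n_k$, for every fixed $\theta$ and all large $k$. Moreover $\theta r_k\ge n_k^{-1/6}$ for large $k$. Lemma \ref{lem:lower} yields
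\[
  \limsup_{n\to\infty}\Prb\big(d(\mun,p)>n^{-1/6}\big)\ge\Prb\big(\langle Z,v\rangle>\theta+\theta|Z|\big)\, .
\]
As $Z$ is non-degenerate, the right hand side tends to $1/2$ for $\theta\to0$.\qed

\end{document}
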